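\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}[1]{\mathbin{\mathsf{U}^{\le #1}}}
\newcommand{\Prb}[2]{\mathsf{Pr}_{#1}[#2]}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\qok}{q_{\mathsf{ok}}}
\newcommand{\qerr}{q_{\mathsf{err}}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\PCTL}{\mathrm{PCTL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
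\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hz}{hz}
\DeclareMathOperator{\spn}{sp}

\title{Optimal soundness and completeness of approximate\\ and asymptotic bisimulations for PCTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the probability bounds of a PCTL formula must be relaxed when a state of a countable Markov chain is replaced by an approximately bisimilar one. For a per-step error $\delta$ and until operators bounded by $n$, Bartoletti, Murgia and Zunino proved that a relaxation of $(nk_U+k_X+1)\delta$ suffices, where $k_U$ and $k_X$ are the nestings of until and next. We show that the optimal relaxation is $1-(1-\delta)^n$, however deep the nesting, and that the improved statement has a converse.

We then weaken the hypothesis. States at bisimilarity distance $d<1$ satisfy the same PCTL$^*$ formulae with $k$ nested probability operators, unbounded until included, up to a relaxation of $d^{1/k}$. This is again optimal. A bisimilarity that compares sets of paths gives a necessary and sufficient condition for any prescribed relaxation. Finally, for systems indexed by a security parameter, we identify the largest asymptotic equivalences that preserve families of PCTL and PCTL$^*$ formulae of bounded nesting. Both are strictly larger than the previously known equivalence.
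\end{abstract}

\section{Introduction}

A probabilistic system is seldom verified directly. One checks an idealised Markov chain against a formula of a logic such as PCTL~\cite{HJ94}, and then argues that the real system is close enough for the verdict to carry over. Since PCTL compares probabilities with sharp thresholds, the verdict can only carry over if the thresholds are allowed to move. Relaxed semantics~\cite{DAK12,BMZ23} provide for this: $\sem{\phi}{e}$ is the set of states that satisfy $\phi$ when each threshold is moved by $e$ in the favourable direction. The question is how large $e$ has to be.

Bartoletti, Murgia and Zunino~\cite{BMZ23} gave an answer for arbitrarily nested formulae and countable chains. They use a relation $\sim^N_\delta$ that compares two states for $N$ steps and tolerates an error $\delta$ at each step. Suppose that every until in $\phi$ is bounded by $n$, and that $k_U$ and $k_X$ are the nestings of until and next in $\phi$. Their main theorem states that
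\begin{equation}\label{eq:bmz}
p\sim^{\bar n}_\delta q \ \text{ and }\ p\in\sem{\phi}{\delta'}
\quad\Longrightarrow\quad
q\in\sem{\phi}{\delta'+\bar n\delta},
\qquad\text{where } \bar n=nk_U+k_X+1 .
\end{equation}
From it they derive that families of states which are bisimilar for polynomially many steps, with negligible error, asymptotically satisfy the same formulae.

This leaves three questions. The first is whether the error in~\eqref{eq:bmz} has to grow with the nesting. The second is whether the hypothesis is the right one, since it can fail on systems that are plainly secure. Take an attacker who guesses an $\eta$-digit PIN one digit per step, and who is locked out at the first mistake. The attack succeeds with probability $10^{-\eta}$, yet this system is bisimilar to an unbreakable one, over the length of the attack, only for $\delta\ge 1/10$. The third question, raised in~\cite{BMZ23}, is to find larger asymptotic equivalences that still transfer properties from ideal to real systems.

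\paragraph{Contributions}
We answer the three questions. We work in PCTL$^*$, with a separate bound on each until.

First, we replace the error $\bar n\delta$ in~\eqref{eq:bmz} by $1-(1-\delta)^n$, for $n\ge1$ (Theorem~\ref{th:sound} and Corollary~\ref{cor:bmz}). For formulae with an until, neither this error nor the number of steps $\bar n$ can be lowered, for any values of the parameters (Proposition~\ref{prop:opt}). The sharpened property is also equivalent to bisimilarity.

Second, we prove soundness from an average-case hypothesis. If the undiscounted bisimilarity distance of two states is at most $\eps^k$, with $\eps<1$, then every formula with $k$ nested probability operators transfers with additional error $\eps$ (Theorem~\ref{th:dist}). The bound is optimal. It also covers unbounded until, for which no additional error below $1$ follows from per-step bisimilarity with $\delta>0$. We then give the weakest possible hypothesis: a \emph{path bisimilarity} that holds exactly when all such formulae transfer (Theorem~\ref{th:exact}).

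Third, we obtain a strict hierarchy of four asymptotic equivalences, all sound for the asymptotic semantics of~\cite{BMZ23} (Theorems~\ref{th:asym} and~\ref{th:hier}). The smallest is that of~\cite{BMZ23}. The next one already accepts the PIN example. The last two are the largest equivalences that preserve families of PCTL$^*$ and PCTL formulae, respectively, with bounded nesting and polynomial step bounds.

Section~\ref{sec:sound} states the non-asymptotic results and explains the structure of their proofs, whose details are in Appendix~\ref{sec:proofs}. The asymptotic results are proved in Section~\ref{sec:asym}.

\section{Related work}

The closest work is~\cite{BMZ23}. From it we take the relation $\sim^N_\delta$, the relaxed semantics, the padlock example and the asymptotic setting. That semantics is in turn inspired by D'Innocenzo, Abate and Katoen~\cite{DAK12}. The proof of~\eqref{eq:bmz} matches transitions by a max-flow argument, and ours uses an inequality on expectations instead.

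Approximate bisimilarity is due to Desharnais, Laviolette and Tracol~\cite{DLT08}, who characterise it by a modal logic with relaxed thresholds. Desharnais and Sokolova~\cite{DS26} relate it to the L\'evy--Prokhorov metric. Forster et al.~\cite{FSWKN26} generalise the characterisation coalgebraically, for finitely branching systems, and compute distinguishing formulae. These logics have one-step modalities. The next-only case of our Theorem~\ref{th:exact}, which supplies the converse in Theorem~\ref{th:sound}, is a depth-bounded form of the characterisation in~\cite{DLT08}, and our completeness proof follows the same Hennessy--Milner pattern. The idea of matching until probabilities and sets of paths in a bisimulation appears in Song et al.~\cite{SZGN13}, for exact equivalences on probabilistic automata.

The quantity $1-(1-\delta)^n$ is due to Bian and Abate~\cite{BA17}. They prove that it is the tight bound on the total variation distance between the $n$-step label sequences of $\delta$-bisimilar states. This covers formulae without nested probability operators. Our addition is that the same quantity suffices under arbitrary nesting. Spork et al.~\cite{SBKPQ24} compare several approximate bisimilarities and prove the tightness of a bound for unbounded reachability, which is again an unnested property.

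The bisimilarity distance comes from~\cite{DGJP04,BW05}. Chen, van Breugel and Worrell~\cite{CBW12} show that its undiscounted version bounds the difference in probability of linear-time properties. This is essentially the case $k=1$ of Theorem~\ref{th:dist}. Our proof iterates the classical comparison of the Prokhorov and Kantorovich metrics through Markov's inequality (see~\cite{GS02}). We know of no earlier bound of this kind for nested formulae. Hoover and Keisler~\cite{HK84} classify stochastic processes by the nesting of conditional expectations, and the second separating example in Theorem~\ref{th:hier} is in the spirit of their hierarchy.

\section{The logics PCTL and PCTL$^*$}

We fix a labelled discrete-time Markov chain (DTMC) $(\Q,\Pr,\ell)$. The set of states $\Q$ is countable, $\Pr(q,\cdot)$ is the distribution of the successor of $q$, and $\ell(q)$ is a set of labels. Branching may be infinite. For $f:\Q\to[0,1]$ we put $\EE_q f=\sum_s\Pr(q,s)f(s)$.

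A \emph{trace} is any infinite sequence of states $t=t(0)t(1)\cdots$, and $t^i$ is its suffix starting at $t(i)$. We write $\PP_q$ for the law of the trace of the chain started from $q$. For $h\in\N$, a set of traces is an \emph{$h$-event} if membership depends only on $t(0),\dots,t(h)$.

\begin{defi}[Syntax]
State formulae $\phi$ and path formulae $\psi$ are given by
\[
\phi::= l\mid\true\mid\neg\phi\mid\phi\wedge\phi\mid\Prb{\rhd\pi}{\psi}
\qquad\qquad
\psi::=\phi\mid\neg\psi\mid\psi\wedge\psi\mid\X\psi\mid\psi\U{m}\psi
\]
where $l$ is a label, ${\rhd}\in\{>,\ge\}$, $\pi\ge0$ and $m\in\N\cup\{\infty\}$. Disjunction is defined by De Morgan's law.
\end{defi}

\begin{defi}[Span, rank, depth, horizon]
The \emph{leaves} of $\psi$ are the state formulae from which it is built by path connectives. Its \emph{span} $\spn(\psi)$ is $0$ on leaves and is the maximum over the arguments for Boolean connectives. Further, $\spn(\X\psi)=1+\spn(\psi)$ and $\spn(\psi_1\U{m}\psi_2)=m+\max_i\spn(\psi_i)$.

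The \emph{rank}, \emph{depth} and \emph{horizon} of a state formula are $0$ on labels and on $\true$, and are the maximum over the arguments for Boolean connectives. For $\phi=\Prb{\rhd\pi}{\psi}$, with $\chi$ ranging over the leaves of $\psi$,
\[
\rk(\phi)=1+\max_\chi\rk(\chi),\quad
\dep(\phi)=\spn(\psi)+\max_\chi\dep(\chi),\quad
\hz(\phi)=\max\{\spn(\psi),\max_\chi\hz(\chi)\}.
\]
\end{defi}

Thus the depth adds up the spans of nested probability operators, while the horizon is only the largest span.

\begin{defi}[Relaxed semantics]
For $e\in\mathbb R$, we define sets of states $\sem{\phi}{e}$ and sets of traces $\sem{\psi}{e}$. Labels, $\true$ and conjunction have their usual meaning, and a trace satisfies a leaf when its first state does. For both kinds of formulae, $\sem{\neg\xi}{e}$ is the complement of $\sem{\xi}{-e}$. Finally,
\begin{align*}
\sem{\Prb{\rhd\pi}{\psi}}{e}&=\{q\mid \PP_q(\sem{\psi}{e})+e\rhd\pi\}\\
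\sem{\X\psi}{e}&=\{t\mid t^1\in\sem{\psi}{e}\}\\
\sem{\psi_1\U{m}\psi_2}{e}&=\{t\mid\exists i\in\N.\ i\le m,\ t^i\in\sem{\psi_2}{e},\ \forall j<i.\ t^j\in\sem{\psi_1}{e}\}.
\end{align*}
\end{defi}

The standard semantics is the case $e=0$. The set written $\llbracket\phi\rrbracket^n_{\delta,r}$ in~\cite{BMZ23} is $\sem{\phi}{r\delta}$, with all untils bounded by $n$. Structural induction shows that the semantics increases with $e$, that $\sem{\psi}{e}$ is a Borel set, and that it is a $\spn(\psi)$-event when the span is finite.

\begin{defi}[Agreement]
Let $\eps\ge0$. States $p,q$ \emph{$\eps$-agree} on $\phi$ if, for all $e\in\mathbb R$,
\[
p\in\sem{\phi}{e}\implies q\in\sem{\phi}{e+\eps}
\qquad\text{and}\qquad
q\in\sem{\phi}{e}\implies p\in\sem{\phi}{e+\eps}.
\]
Agreement of two traces on a path formula is defined in the same way.
\end{defi}

Agreement persists when $\eps$ grows. The choice $e=-\eps$ has a useful reading: if $p$ satisfies $\phi$ with margin $\eps$, then $q$ satisfies $\phi$ in the standard semantics.

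\begin{lem}\label{lem:bool}
Negation and conjunction preserve $\eps$-agreement. Hence two states with the same labels $\eps$-agree on $\phi$ whenever they $\eps$-agree on its outermost $\mathsf{Pr}$-subformulae.
\end{lem}
\begin{proof}
Conjunction is immediate. Let $x,y$ be states or traces that $\eps$-agree on $\xi$. If $x\in\sem{\neg\xi}{e}$, then $x\notin\sem{\xi}{-e}$. So $y\notin\sem{\xi}{-e-\eps}$, that is, $y\in\sem{\neg\xi}{e+\eps}$. The other implication is symmetric.
\end{proof}

\begin{exa}\label{ex:padlock}
We use padlocks as a running example. The states $\qok$ (an unbreakable padlock) and $\qerr$ (an opened one) are absorbing. The state $\qerr$ has the label $\err$, and all other states are unlabelled. We consider three attackers, with $\gamma\in[0,1]$.
\begin{itemize}
\item The \emph{exhaustive} attacker of~\cite{BMZ23} tries $M$ combinations without repetition. The state $q_i$ moves to $\qerr$ with probability $1/(M-i)$, and to $q_{i+1}$ otherwise.
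\item The \emph{forgetful} attacker $r_\gamma$ moves to $\qerr$ with probability $\gamma$, and stays in $r_\gamma$ otherwise.
\item The \emph{digit-by-digit} attacker $c_{\gamma,j}$ has $j$ digits left to guess. Here $c_{\gamma,0}=\qerr$, and $c_{\gamma,j+1}$ moves to $c_{\gamma,j}$ with probability $\gamma$ and to $\qok$ otherwise.
\end{itemize}
Let $\phi_{\gamma,0}=\err$ and $\phi_{\gamma,j+1}=\Prb{\ge\gamma}{\X\phi_{\gamma,j}}$. By induction on $j$,
\begin{equation}\label{eq:digits}
c_{\gamma,j}\in\sem{\phi_{\gamma,j}}{0},
\qquad
\qok\notin\sem{\phi_{\gamma,j}}{e}\quad\text{for all } e<\gamma .
\end{equation}
\end{exa}

\section{Approximate bisimilarities}

We use three ways of comparing states, of which the first two are known. For a relation $R$ on states and $S\subseteq\Q$, let $R(S)$ be the image of $S$.

\begin{defi}[Up-to-$N,\delta$ bisimilarity~\cite{DLT08,BMZ23}]
Let $\delta\in[0,1]$. The relation $\sim^0_\delta$ is total. We have $p\sim^{N+1}_\delta q$ if $\ell(p)=\ell(q)$ and, for all $S\subseteq\Q$,
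\[
\Pr(p,S)\le\Pr(q,{\sim^N_\delta}(S))+\delta
\qquad\text{and}\qquad
\Pr(q,S)\le\Pr(p,{\sim^N_\delta}(S))+\delta .
\]
\end{defi}

These relations are reflexive and symmetric, and they shrink as $N$ grows~\cite[Section~4]{BMZ23}.

For the second notion, let $d$ be a pseudometric on $\Q$ bounded by $1$. By the existence of optimal couplings and Kantorovich duality~\cite[Theorems~4.1 and~5.10]{Vil09},
\begin{equation}\label{eq:duality}
K_d(p,q):=\min_\omega\sum_{s,u}\omega(s,u)\,d(s,u)=\sup_f\,(\EE_pf-\EE_qf).
\end{equation}
Here $\omega$ ranges over the distributions on $\Q^2$ with marginals $\Pr(p,\cdot)$ and $\Pr(q,\cdot)$, and $f$ ranges over the functions $\Q\to[0,1]$ with $f(s)-f(u)\le d(s,u)$ for all $s,u$.

\begin{defi}[Bisimilarity distance~\cite{DGJP04,BW05,CBW12}]
Let $\Delta(d)(p,q)$ be $1$ if $\ell(p)\ne\ell(q)$, and $K_d(p,q)$ otherwise. Put $d_0=0$ and $d_{N+1}=\Delta(d_N)$. Let $d_\infty$ be the least fixed point of the monotone map $\Delta$ on pseudometrics bounded by $1$.
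\end{defi}

Thus $d_0\le d_1\le\dots\le d_\infty$, and $d_{N+1}=\Delta(d_N)$ holds also for $N=\infty$.

The third notion compares sets of traces. Let $R$ be reflexive and symmetric. Two traces $t,u$ are \emph{related} if $t(i)\mathrel Ru(i)$ for all $i$, and $R(T)$ is the set of traces related to some trace in $T$. By reflexivity, $T\subseteq R(T)$, and $R(T)$ is an $h$-event whenever $T$ is. We say that $p,q$ \emph{match on an $h$-event $T$ up to $R,\eps$} if
\[
\PP_p(T)\le\PP_q(R(T))+\eps
\qquad\text{and}\qquad
\PP_q(T)\le\PP_p(R(T))+\eps .
\]

We consider four fragments $\Lg$ of the logic. Each is defined by the path formulae allowed under $\mathsf{Pr}$, and each comes with a class of \emph{tests}. In the table, $A$ and $B$ are arbitrary sets of states, and $\X A$ and $A\U{m}B$ are the corresponding sets of traces.
\begin{center}
\begin{tabular}{lll}
Fragment & Path formulae & Tests\\ \hline
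$\PML$ & $\X\phi$ & $\X A$\\
$\PCTL_n$ \ ($n\in\N$) & $\X\phi$, \ $\phi_1\U{n}\phi_2$ & $\X A$, \ $A\U{n}B$\\
$\PCTL$ & $\X\phi$, \ $\phi_1\U{m}\phi_2$ \ ($m\le\infty$) & $\X A$, \ $A\U{m}B$ \ ($m\in\N$)\\
$\PCTL^*_n$ \ ($n\le\infty$) & all $\psi$ with $\spn(\psi)\le n$ & all $h$-events ($h\in\N$, $h\le n$)
\end{tabular}
\end{center}
The logic of~\cite{BMZ23} is $\PCTL_n$, and $\PCTL^*_\infty$ is the whole logic.

\begin{defi}[Path bisimilarity]
Let $\eps\in[0,1]$. We have $p\approx^0_{\Lg,\eps}q$ if $\ell(p)=\ell(q)$. We have $p\approx^{k+1}_{\Lg,\eps}q$ if $\ell(p)=\ell(q)$ and $p,q$ match on every test of $\Lg$ up to $\approx^k_{\Lg,\eps},\eps$.
\end{defi}

By induction, these relations are reflexive and symmetric. Since $R(\X A)=\X R(A)$, and $\sim^1_\delta$ is equality of labels, we have
\begin{equation}\label{eq:pml}
{\approx^k_{\PML,\delta}}={\sim^{k+1}_\delta}.
\end{equation}

\begin{exa}\label{ex:sim}
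We have $r_\gamma\sim^N_\gamma\qok$ for all $N$, by induction on $N$. Indeed, $\qok$ stays where it is, and $r_\gamma$ does so with probability $1-\gamma$. Similarly, $c_{1,j}\sim^j_0\qok$ by induction on $j$.

Since $\qok$ has a single successor, distances from it involve no choice of coupling. We get $d_{N+1}(q_0,\qok)=N/M$ for $N\le M$, and $d_N(c_{\gamma,j},\qok)=\gamma^j$ for $j<N\le\infty$.
\end{exa}

\section{Soundness and completeness}\label{sec:sound}

In our first theorem the depth of a formula determines how many steps must be observed, and only its horizon determines the error. Throughout, $0^0=1$.

\begin{thm}[Optimal soundness]\label{th:sound}
Let $\delta\in[0,1]$ and $N\ge1$. Then $p\sim^N_\delta q$ if and only if $p$ and $q$ $\big(1-(1-\delta)^{\hz(\phi)}\big)$-agree on every state formula $\phi$ with $\dep(\phi)<N$.
\end{thm}

\begin{cor}\label{cor:bmz}
Let $\phi\in\PCTL_n$ have until-nesting $k_U$ and next-nesting $k_X$, and let $\bar n=nk_U+k_X+1$. Put $h=n$ if $nk_U\ge1$, and $h=\min(k_X,1)$ otherwise. For all $\delta\in[0,1]$ and $\delta'\ge0$,
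\[
{\sim^{\bar n}_\delta}\big(\sem{\phi}{\delta'}\big)\subseteq\sem{\phi}{\delta'+1-(1-\delta)^h}.
\]
\end{cor}
\begin{proof}
By induction on $\phi$, we have $\dep(\phi)\le nk_U+k_X$. Moreover $\hz(\phi)\le h$.
\end{proof}

Since $1-(1-\delta)^h\le h\delta\le(\bar n-1)\delta$, this improves~\eqref{eq:bmz} for every $\delta>0$. The second theorem replaces the worst-case hypothesis by one on average.

\begin{thm}[Soundness of the distance]\label{th:dist}
Let $\eps\in[0,1]$ and $\rk(\phi)\le k$, and let either $\dep(\phi)<N<\infty$ or $N=\infty$. If $\ell(p)=\ell(q)$ and $d_N(p,q)\le\eps^k$, then $p$ and $q$ $\eps$-agree on $\phi$.
\end{thm}

\begin{prop}[Optimality]\label{prop:opt}
\leavevmode
\begin{enumerate}
\item For all $n,k_U,k_X,\delta,\delta'$, no smaller non-negative number can replace $1-(1-\delta)^h$ in Corollary~\ref{cor:bmz}, even for states that are bisimilar for every number of steps.
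\item For all $n,k_U,k_X$, if $\sim^{\bar n}_\delta$ is replaced by $\sim^{\bar n-1}_\delta$, then no error below $1$ suffices, even when $\delta=\delta'=0$.
\item For all $k\ge1$ and $\eps\in[0,1]$, no smaller error can replace $\eps$ in the conclusion of Theorem~\ref{th:dist}, even for $N=\infty$ and $\phi\in\PML$.
\end{enumerate}
\end{prop}

These bounds are optimal in the worst case. The third theorem determines exactly which errors suffice for each given pair of states.

\begin{thm}[Exact characterisation]\label{th:exact}
Let $\Lg$ be any of the four fragments, $k\in\N$ and $\eps\in[0,1]$. The following are equivalent:
\begin{enumerate}
\item $p\approx^k_{\Lg,\eps}q$;
\item $p$ and $q$ $\eps$-agree on every $\phi\in\Lg$ of rank at most $k$;
\item $p\in\sem{\phi}{0}$ implies $q\in\sem{\phi}{\eps}$, for every $\phi\in\Lg$ of rank at most $k$ with finite depth and with thresholds in $[0,1]$.
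\end{enumerate}
\end{thm}

\begin{exa}
Take the exhaustive attacker with $M=10^5$, and let $n=1000$ and $k_X=0$. It is shown in~\cite[Section~4]{BMZ23} that $\qok\sim^N_\delta q_0$ for $\delta=1/(M-N+2)$. For $k_U=10$, the bound~\eqref{eq:bmz} gives the error $10001/90001\approx0.111$, whereas Corollary~\ref{cor:bmz} gives $1-(1-1/90001)^{1000}\approx0.011$. For $k_U=1$, Theorem~\ref{th:dist} gives $d_{1001}(q_0,\qok)=0.01$, which is exactly the probability of opening the padlock within $n$ steps.

For the digit-by-digit attacker $c_{1/10,\eta}$, Theorem~\ref{th:dist} gives the error $10^{-\eta/k}$ on all formulae of rank $k$, with or without step bounds.
\end{exa}

We now describe the proofs. The soundness parts of the three theorems are inductions that share the following step. Note that the same $\eps$ occurs in its hypotheses and in its conclusion. The error made on the leaves decides \emph{which} traces satisfy $\psi$, and it is never added to their probability. This is why errors need not accumulate with nesting.

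\begin{lem}[Transfer]\label{lem:transfer}
Let $R$ be a reflexive and symmetric relation such that related states $\eps$-agree on all the leaves of $\psi$. Assume that $p,q$ match up to $R,\eps$ on each set $\sem{\psi}{e}$ if $\spn(\psi)<\infty$, and on every $h$-event, for all $h\in\N$, if $\spn(\psi)=\infty$. Then, for all $e$,
\begin{equation}\label{eq:transfer}
\PP_p(\sem{\psi}{e})\le\PP_q(\sem{\psi}{e+\eps})+\eps
\qquad\text{and}\qquad
\PP_q(\sem{\psi}{e})\le\PP_p(\sem{\psi}{e+\eps})+\eps .
\end{equation}
Whenever~\eqref{eq:transfer} holds for all $e$, the states $p,q$ $\eps$-agree on $\Prb{\rhd\pi}{\psi}$.
\end{lem}

Each hypothesis must then be shown to imply matching. For up-to-$N,\delta$ bisimilarity, the cost depends on the length $h$ of the event and not on the $N$ steps that are kept for the leaves.

\begin{lem}\label{lem:traces}
If $p\sim^{N+h}_\delta q$, then $p,q$ match on every $h$-event up to $\sim^N_\delta,\ 1-(1-\delta)^h$.
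\end{lem}

We prove this by induction on $h$, using the following one-step inequality.

\begin{lem}\label{lem:step}
Let $p\sim^{N+1}_\delta q$, $c\in[0,1]$ and $f,g:\Q\to[0,1]$. If $f(s)\le g(u)+c$ whenever $s\sim^N_\delta u$, then $\EE_pf\le\EE_qg+c+(1-c)\delta$.
\end{lem}

For the distance, a run is unlikely to reach a pair of states that are much farther apart than the initial pair. Each level of nesting therefore costs one factor $\eps$.

\begin{lem}\label{lem:dist}
Let $1\le N\le\infty$ and $\theta,\eps\in[0,1]$, and let $R=\{(s,u)\mid\ell(s)=\ell(u),\ d_N(s,u)\le\theta\}$. If $d_{N+h}(p,q)\le\theta\eps$, then $p,q$ match on every $h$-event up to $R,\eps$.
\end{lem}

For completeness, we turn a failed test into a formula. The sets of states in the test may be infinite and undefinable. However, the failed inequality is strict, so it survives restriction to finitely many states, and these can be separated by formulae of smaller rank.

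\section{Asymptotic equivalences}\label{sec:asym}

A \emph{family of states} is a map $\Xi:\N\to\Q$, whose argument $\eta$ is a security parameter. A function is \emph{negligible} if, for every $c\in\N$, its absolute value is at most $\eta^{-c}$ for all large $\eta$. Negligible functions are closed under sums, products with polynomials, and $k$-th roots for fixed $k$. Polynomials have coefficients in $\N$.

\begin{defi}[Asymptotic satisfaction]
A family of states $\Xi$ \emph{satisfies} a family of formulae $(\phi_\eta)_{\eta\in\N}$ if there is a negligible $\delta\ge0$ such that $\Xi(\eta)\in\sem{\phi_\eta}{\delta(\eta)}$ for all large $\eta$. We consider three classes of families of formulae:
\begin{itemize}
\item $\mathcal C$: the depth is polynomially bounded, and the rank is unrestricted;
\item $\mathcal C_*$: the rank is bounded, and $\phi_\eta\in\PCTL^*_{n(\eta)}$ for some polynomial $n$;
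\item $\mathcal C_{\mathsf U}$: the rank is bounded, and $\phi_\eta\in\PCTL_{n(\eta)}$ for some polynomial $n$.
\end{itemize}
\end{defi}

In~\cite{BMZ23}, $\Xi\models\phi$ is defined for a single formula $\phi$ without step bounds. It means that there is a polynomial $n_0$ such that, for every polynomial $n\ge n_0$, $\Xi$ satisfies the family obtained by bounding the untils of $\phi$ by $n(\eta)$. These families belong to $\mathcal C_{\mathsf U}$.

\begin{defi}[Asymptotic equivalences]
Write $p_\eta=\Xi_1(\eta)$ and $p'_\eta=\Xi_2(\eta)$.
\begin{itemize}
\item $\Xi_1\equiv\Xi_2$ if for every polynomial $N$ there is a negligible $\delta$ with $p_\eta\sim^{N(\eta)}_{\delta(\eta)}p'_\eta$ for all large $\eta$. This is the equivalence of~\cite{BMZ23}.
\item $\Xi_1\equiv_d\Xi_2$ if $d_{N(\eta)}(p_\eta,p'_\eta)$ is negligible for every polynomial $N$.
\item $\Xi_1\equiv_*\Xi_2$ if for every $k\ge1$ and every polynomial $n$ there is a negligible $\eps$ with $p_\eta\approx^k_{\Lg(\eta),\eps(\eta)}p'_\eta$ for all large $\eta$, where $\Lg(\eta)=\PCTL^*_{n(\eta)}$.
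\item $\Xi_1\equiv_{\mathsf U}\Xi_2$ if the same holds with $\Lg(\eta)=\PCTL_{n(\eta)}$.
\end{itemize}
\end{defi}

The relation $\equiv_d$ is an equivalence by the triangle inequality, and the others are equivalences by the next theorem.

\begin{thm}[Asymptotic soundness and completeness]\label{th:asym}
Two families of states are related by $\equiv$, $\equiv_*$ or $\equiv_{\mathsf U}$ if and only if they satisfy the same families in $\mathcal C$, $\mathcal C_*$ or $\mathcal C_{\mathsf U}$, respectively.
\end{thm}
\begin{proof}
Suppose that the families are related. For $\equiv$, take a polynomial $N$ with $N(\eta)>\dep(\phi_\eta)$. Since $\hz(\phi_\eta)\le\dep(\phi_\eta)$, Theorem~\ref{th:sound} shows that $p_\eta,p'_\eta$ $N(\eta)\delta(\eta)$-agree on $\phi_\eta$ for large $\eta$. For $\equiv_*$ and $\equiv_{\mathsf U}$, they $\eps(\eta)$-agree by Theorem~\ref{th:exact}. In each case the additional error is negligible, so satisfaction transfers in both directions.

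Suppose now that the families are not related, and fix the polynomial $N$, or the pair $k,n$, for which the definition fails. Let $\eps_0(\eta)$ be the infimum of the errors in $[0,1]$ for which the required relation holds between $p_\eta$ and $p'_\eta$, with $\inf\emptyset=1$. If $\eps_0$ were negligible, then for large $\eta$ we could choose such an error below $\eps_0(\eta)+2^{-\eta}$, and the definition would hold. So there is a $c$ such that the relation fails with error $\eta^{-c}$ for infinitely many $\eta$.

For these $\eta$, Theorem~\ref{th:exact} gives a formula $\phi_\eta$ with $p_\eta\in\sem{\phi_\eta}{0}$ and $p'_\eta\notin\sem{\phi_\eta}{\eta^{-c}}$. For $\equiv$ we use~\eqref{eq:pml}, and $\phi_\eta\in\PML$ has depth less than $N(\eta)$. Otherwise $\phi_\eta\in\Lg(\eta)$ has rank at most $k$. Put $\phi_\eta=\true$ for the remaining $\eta$. This family lies in the required class, and $\Xi_1$ satisfies it while $\Xi_2$ does not.
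\end{proof}

So $\equiv$ is the right equivalence for observers that may nest polynomially many probability operators. A fixed specification nests only boundedly many, and this leaves room for larger equivalences.

\begin{thm}[Hierarchy]\label{th:hier}
On every DTMC,
\[
{\equiv}\ \subseteq\ {\equiv_d}\ \subseteq\ {\equiv_*}\ \subseteq\ {\equiv_{\mathsf U}},
\]
and each of these relations implies that $\Xi_1\models\phi\iff\Xi_2\models\phi$ for all $\phi$. There is a DTMC on which all three inclusions are strict.
\end{thm}
\begin{proof}
We first show that $p\sim^{N+1}_\delta q$ implies $d_{N+1}(p,q)\le1-(1-\delta)^N$. For $N=0$ this is clear. For $N\ge1$, the induction hypothesis shows that every $f$ in~\eqref{eq:duality}, for $d=d_N$, satisfies the hypothesis of Lemma~\ref{lem:step} with $g=f$ and $c=1-(1-\delta)^{N-1}$. The claim follows, and it gives the first inclusion.

A formula of $\PCTL^*_n$ of rank at most $k$ has depth at most $kn$. So the second inclusion follows from Theorems~\ref{th:dist} and~\ref{th:exact}, with $\eps(\eta)=d_{kn(\eta)+1}(p_\eta,p'_\eta)^{1/k}$. The labels coincide as soon as $\eps(\eta)<1$. The third inclusion follows from $\mathcal C_{\mathsf U}\subseteq\mathcal C_*$ and Theorem~\ref{th:asym}. That theorem also shows that $\equiv_{\mathsf U}$ preserves $\models$. For strictness we take the union of three examples.

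\medskip\noindent\emph{Guessing digit by digit.}
Let $\Xi_1(\eta)=c_{1/10,\eta}$ and $\Xi_2(\eta)=\qok$. Their distance $d_\infty$ is $10^{-\eta}$, so $\Xi_1\equiv_d\Xi_2$. By~\eqref{eq:digits} and Theorem~\ref{th:sound}, $c_{1/10,\eta}\sim^{\eta+1}_\delta\qok$ forces $\delta\ge1/10$. Hence $\Xi_1\not\equiv\Xi_2$.

\medskip\noindent\emph{Early and late choices.}
Let $a_0=\qerr$ and $b_0=\qok$, and add unlabelled states with the transitions
\[
a_{j+1}\to\tfrac12a'_j+\tfrac12b'_j,\qquad a'_j\to a_j,\qquad b'_j\to b_j,\qquad
b_{j+1}\to m_j,\qquad m_j\to\tfrac12a_j+\tfrac12b_j .
\]
All couplings involved are forced. They give $d_{N+1}(a'_j,m_j)=d_{N+1}(b'_j,m_j)=\frac12d_N(a_j,b_j)$, and then $d_{N+2}(a_{j+1},b_{j+1})=\frac12d_N(a_j,b_j)$. Hence $d_{2j+1}(a_j,b_j)=2^{-j}$.

Let $E_k$ be the least reflexive and symmetric relation that relates $a_j$ to $b_j$ for $j\ge\max(k,1)$, and any two of $a'_j,b'_j,m_j$ for $j\ge k$. We claim that $E_k\subseteq{\approx^k_{\Lg,0}}$ for every $\Lg$. Related states have the same labels, which settles $k=0$. For the inductive step it suffices to couple the runs from each pair in $E_{k+1}$ so that they are pointwise in $E_k$. Let $j\ge k+1$. From $a_j$ and $b_j$, choose $x\in\{a,b\}$ uniformly, run $a_j\,x'_{j-1}\,x_{j-1}$ against $b_j\,m_{j-1}\,x_{j-1}$, and continue identically. From two of $a'_j,b'_j,m_j$, one step leads to two states in $\{a_j,b_j\}$. We then continue identically if they are equal, and as before if they are not. This proves the claim.

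Now put $j(\eta)=\lfloor\log_2(\eta+1)\rfloor$, $\Xi_1(\eta)=a_{j(\eta)}$ and $\Xi_2(\eta)=b_{j(\eta)}$. Since $j(\eta)\to\infty$, we have $\Xi_1\equiv_*\Xi_2$. But their distance $d_{2\eta+1}$ is at least $1/(\eta+1)$, so $\Xi_1\not\equiv_d\Xi_2$.

\medskip\noindent\emph{Parity.}
Take states $(j,x,b)$ with $j\in\N$ and $x,b\in\{0,1\}$, and call $j$ the \emph{level}. Level $0$ is absorbing. For $j\ge1$, the state $(j,x,b)$ moves to $(j-1,y,b\oplus y)$ with $y$ uniform. A state has the label $\mathsf{one}$ if $x=1$, and the label $\mathsf{odd}$ if $j=0$ and $b=1$. Let $\Xi_1(\eta)=(\eta,0,0)$ and $\Xi_2(\eta)=(\eta,0,1)$.

Some path formula $\psi_\eta$ of span $\eta$, with labels as leaves, says that $\mathsf{odd}$ holds at time $\eta$ exactly when $\mathsf{one}$ holds at an odd number of the times $1,\dots,\eta$. It has probability $1$ from $\Xi_1(\eta)$ and $0$ from $\Xi_2(\eta)$. So the family $\Prb{\ge1}{\psi_\eta}$ shows that $\Xi_1\not\equiv_*\Xi_2$.

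Call $(j,x,0)$ and $(j,x,1)$ \emph{twins}. Fix $n\in\N$ and $m\ge1$, and write $\approx^k$ for $\approx^k_{\PCTL_n,2^{-m}}$. We claim that twins of level at least $km+1$ are related by $\approx^k$. Taking $m=\lfloor(\eta-1)/k\rfloor$ then gives $\Xi_1\equiv_{\mathsf U}\Xi_2$.

Twins of positive level have the same labels, which settles $k=0$. Assume the claim for $k$, put $J=km+1$, and consider twins of level $j_0\ge J+m$. Given a test $T$, add to its sets $A,B$ the twins of their members of level at least $J$. This gives sets $A',B'$ and a test $T'$ with $T\subseteq T'\subseteq{\approx^k}(T)$. So it suffices to show that the probabilities of $T'$ from the two twins differ by at most $2^{-m}$. For $T'=\X A'$ they are equal, since the successors come in pairs of twins.

For $T'=A'\U{n}B'$, let $v(j,x,b)$ be the probability of $A'\U{n-(j_0-j)}B'$ from $(j,x,b)$, taken to be $0$ if the bound is negative. Put $D(j,x)=v(j,x,0)-v(j,x,1)$, and let $J\le j\le j_0$. If the bound is negative, or the twins $(j,x,\cdot)$ lie in $B'$ or outside $A'$, then $D(j,x)=0$. Otherwise each value is the average over the two successors, and
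\[
D(j,x)=\kappa_j:=\tfrac12\big(D(j-1,0)-D(j-1,1)\big).
\]
The number $\kappa_j$ does not depend on $x$, so both $D(j,0)$ and $D(j,1)$ lie in $\{0,\kappa_j\}$. Hence $|\kappa_{j+1}|\le|\kappa_j|/2$ for $J\le j<j_0$. Since $|\kappa_J|\le1$, we conclude that $|D(j_0,x)|\le2^{-m}$.
\end{proof}

The completeness in Theorem~\ref{th:asym} concerns families of formulae, and this restriction cannot be removed. For single formulae, every relation that requires equal labels for large $\eta$ is incomplete. To see this, let $\Xi_1$ and $\Xi_2$ alternate between $\qok$ and $\qerr$ in opposite phase, so that their labels always differ. From an absorbing state all probabilities are $0$ or $1$. Hence its membership in $\sem{\phi}{e}$ is independent of the step bounds, and is constant for small $e>0$. It follows that $\Xi_i\models\phi$ exactly when both $\qok$ and $\qerr$ lie in $\sem{\phi}{e}$ for all small $e>0$. This condition does not depend on $i$.

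\section{Conclusions}

We have found the optimal error and number of steps in the soundness theorem of~\cite{BMZ23}. We have also found the optimal error when closeness is measured by the bisimilarity distance, and an exact condition for the transfer of PCTL and PCTL$^*$ formulae.

For security analysis, $\equiv_d$ seems the most convenient of the four asymptotic equivalences. It can be established by step-by-step couplings, and it accepts attacks that succeed through many individually likely steps. The parity example is a warning about the largest equivalence: two systems may satisfy the same PCTL specifications of bounded rank although their label sequences have disjoint supports.

We have not studied the complexity of deciding path bisimilarity, and our distinguishing formulae may be very large. Characterising indistinguishability by formulae of polynomial size, which is closer to computational security, remains to be done.

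\appendix
\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Lemma~\ref{lem:transfer}}
Related traces $\eps$-agree on $\psi$, by induction on $\psi$. For leaves this is the hypothesis, and for Boolean connectives it is Lemma~\ref{lem:bool}. For $\X$ and $\mathsf U$ it holds because suffixes of related traces are related and both operators are monotone in their arguments. Therefore
\[
R(\sem{\psi}{e})\subseteq\sem{\psi}{e+\eps}.
\]
If the span is finite, this inclusion and the matching hypothesis give~\eqref{eq:transfer}.

Suppose that the span is infinite. With the product of the discrete topologies, the space of traces is Polish. So the probability of a Borel set is the supremum of the probabilities of its compact subsets~\cite[Theorems~1.1 and~1.3]{Bil99}. Let $C\subseteq\sem{\psi}{e}$ be compact, and let $C_h$ be the $h$-event of the traces that share their first $h+1$ states with a member of $C$. Then
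\[
\PP_p(C)\le\PP_p(C_h)\le\PP_q(R(C_h))+\eps .
\]
The sets $R(C_h)$ decrease with $h$. If $u$ belongs to all of them, the sets $\{t\in C\mid t(i)\mathrel Ru(i)\text{ for all }i\le h\}$ are non-empty, closed and decreasing. By compactness they have a common element, so $u\in R(C)\subseteq\sem{\psi}{e+\eps}$. Letting $h\to\infty$, we get $\PP_p(C)\le\PP_q(\sem{\psi}{e+\eps})+\eps$. The supremum over $C$ gives the first inequality in~\eqref{eq:transfer}, and the second is symmetric.

Finally, by~\eqref{eq:transfer}, $\PP_p(\sem{\psi}{e})+e\rhd\pi$ implies $\PP_q(\sem{\psi}{e+\eps})+e+\eps\rhd\pi$. The same holds with $p$ and $q$ exchanged. \qed

\subsection*{Proof of Lemma~\ref{lem:step}}
For $x\ge0$, the image under $\sim^N_\delta$ of the set $\{f>c+x\}$ is contained in $\{g>x\}$. Hence
\begin{align*}
\EE_pf\ \le\ c+\EE_p\max(f-c,0)
&=c+\int_0^{1-c}\Pr(p,\{f>c+x\})\,dx\\
&\le c+\int_0^{1-c}\big(\Pr(q,\{g>x\})+\delta\big)\,dx
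\ \le\ c+\EE_qg+(1-c)\delta .
\end{align*}
\qed

\medskip
Lemmas~\ref{lem:traces} and~\ref{lem:dist} both use the following decomposition along the first step.

\begin{lem}\label{lem:first}
Let $R$ be reflexive and symmetric, let $p\mathrel Rq$, and let $T$ be an $h$-event. If $h=0$, then $\PP_p(T)\le\PP_q(R(T))$. If $h\ge1$, then $T'=\{t\mid pt\in T\}$ is an $(h-1)$-event, and the functions $f(s)=\PP_s(T')$ and $g(s)=\PP_s(R(T'))$ satisfy
\[
\PP_p(T)-\PP_q(R(T))\le\EE_pf-\EE_qg .
\]
\end{lem}
\begin{proof}
Let $h=0$. Either $\PP_p(T)=0$, or $T$ contains all the traces starting from $p$. In the second case $R(T)$ contains all the traces starting from $q$. Let $h\ge1$. The Markov property gives $\PP_p(T)=\EE_pf$. Since $u\in R(T')$ implies $qu\in R(T)$, it also gives $\PP_q(R(T))\ge\EE_qg$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:traces}}
Let $R={\sim^N_\delta}$, so that $p\mathrel Rq$. By symmetry it suffices to bound $\PP_p(T)-\PP_q(R(T))$, and we use induction on $h$. The case $h=0$ is in Lemma~\ref{lem:first}. For $h\ge1$, take $f,g$ from that lemma and put $c=1-(1-\delta)^{h-1}$. By the induction hypothesis, $f(s)\le g(u)+c$ whenever $s\sim^{N+h-1}_\delta u$. So Lemma~\ref{lem:step} gives $\EE_pf-\EE_qg\le c+(1-c)\delta=1-(1-\delta)^h$. \qed

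\subsection*{Proof of Lemma~\ref{lem:dist}}
The relation $R$ is reflexive and symmetric. Define $\sigma:[0,1]\to[0,1]$ by $\sigma(x)=\min(1,x/\theta)$ if $\theta>0$. If $\theta=0$, put $\sigma(0)=0$ and $\sigma(x)=1$ for $x>0$. In both cases $\sigma$ is non-decreasing and concave, $\sigma(1)=1$, and $\sigma(\theta\eps)\le\eps$. It therefore suffices to prove that, for all states $p,q$ and all $h$-events $T$,
\[
\PP_p(T)-\PP_q(R(T))\le\sigma\big(d_{N+h}(p,q)\big).
\]
We use induction on $h$. If $(p,q)\notin R$, then $d_{N+h}(p,q)$ is equal to $1$ or greater than $\theta$, so the right-hand side is $1$. Let $p\mathrel Rq$. The case $h=0$ is in Lemma~\ref{lem:first}. For $h\ge1$, take $f,g$ from that lemma. Since $\ell(p)=\ell(q)$, there is a coupling $\omega$ of $\Pr(p,\cdot)$ and $\Pr(q,\cdot)$ with $d_{N+h}(p,q)=\sum_{s,u}\omega(s,u)d_{N+h-1}(s,u)$. By the induction hypothesis and Jensen's inequality,
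\[
\EE_pf-\EE_qg=\sum_{s,u}\omega(s,u)\big(f(s)-g(u)\big)
\le\sum_{s,u}\omega(s,u)\,\sigma\big(d_{N+h-1}(s,u)\big)
\le\sigma\big(d_{N+h}(p,q)\big).
\]
When $\theta=0$, the last step only says that a non-negative function with mean zero vanishes on the support of $\omega$. \qed

\subsection*{Proof of Theorem~\ref{th:exact}}
\emph{(1) implies (2).} We use induction on $k$. By Lemma~\ref{lem:bool} it suffices to treat a formula $\Prb{\rhd\pi}{\psi}$, so that $k\ge1$. Let $R={\approx^{k-1}_{\Lg,\eps}}$. By the induction hypothesis, related states $\eps$-agree on the leaves of $\psi$.

If $\spn(\psi)$ is finite, every $\sem{\psi}{e}$ is a test of $\Lg$, and Lemma~\ref{lem:transfer} applies. If it is infinite and $\Lg=\PCTL^*_\infty$, all $h$-events are tests, and the lemma applies again. In the remaining case, $\Lg=\PCTL$ and $\psi=\phi_1\U{\infty}\phi_2$. The lemma then gives~\eqref{eq:transfer} for $\phi_1\U{m}\phi_2$ and every finite $m$. Letting $m\to\infty$ gives~\eqref{eq:transfer} for $\psi$.

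\medskip\noindent
\emph{(2) implies (3).} Take $e=0$.

\medskip\noindent
\emph{(3) implies (1).} Say that $\phi$ \emph{$e$-separates $p$ from $q$} if $p\in\sem{\phi}{e}$ and $q\notin\sem{\phi}{e+\eps}$. We prove the following claim by induction on $k$; the case $e=0$ is what we need.

\begin{quote}
If $p\not\approx^k_{\Lg,\eps}q$ and $e\in[-\eps,0]$, then $p$ is $e$-separated from $q$ by a formula of $\Lg$ of rank at most $k$, with finite depth and with thresholds in $[0,1]$.
\end{quote}

If $\phi$ $(-e-\eps)$-separates $q$ from $p$, then $\neg\phi$ $e$-separates $p$ from $q$. The map $e\mapsto-e-\eps$ preserves $[-\eps,0]$, so we are free to exchange $p$ and $q$. If their labels differ, a label or its negation separates them. Otherwise $k\ge1$. Putting $R={\approx^{k-1}_{\Lg,\eps}}$, we may assume that some test $T$ satisfies
\[
\PP_p(T)>\PP_q(R(T))+\eps .
\]

\emph{Reduction to finite sets.} We find a path expression $\vartheta(x_1,\dots,x_r)$ of finite span $h$, allowed in $\Lg$ and monotone in its variables, and finite sets of states $A_1,\dots,A_r$, such that $T_0=\vartheta(A_1,\dots,A_r)$ satisfies
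\begin{equation}\label{eq:finite}
\PP_p(T_0)>\PP_q(R(T))+\eps
\qquad\text{and}\qquad
\vartheta\big(R(A_1),\dots,R(A_r)\big)\subseteq R(T).
\end{equation}
\begin{itemize}
\item For $T=\X A$, take $\vartheta=\X x_1$ and a large enough finite $A_1\subseteq A$.
\item For $T=A\U{m}B$, take $\vartheta=x_1\U{m}x_2$ and large enough finite $A_1\subseteq A$ and $A_2\subseteq B$.
\item For $\Lg=\PCTL^*_n$ and an $h$-event $T$, take a large enough finite set $W$ of prefixes of length $h+1$ of traces in $T$. Let $\vartheta=\bigvee_{w\in W}\bigwedge_{i\le h}\X^ix_{w,i}$, and assign the set $\{w(i)\}$ to $x_{w,i}$.
\end{itemize}
The inequality in~\eqref{eq:finite} holds by countable additivity. For the inclusion, take a trace in the left-hand side. Replace the states that witness its membership by related states in the corresponding sets $A_j$, and keep all other states. The result is a related trace in $T_0\subseteq T$.

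\emph{Construction of the formula.} Let $\gamma=\PP_p(T_0)-\PP_q(R(T))-\eps>0$. Choose a finite $F\subseteq\Q$ that contains the first $h+1$ states of the run from $q$ with probability greater than $1-\gamma$. For each pair $(s,u)\notin R$, the induction hypothesis gives a formula $\phi_{s,u}$ of rank at most $k-1$ that $e$-separates $s$ from $u$. Put
\[
\chi_j=\bigvee_{s\in A_j}\ \bigwedge_{u\in F\setminus R(A_j)}\phi_{s,u},
\qquad\qquad
\psi=\vartheta(\chi_1,\dots,\chi_r),
\]
where an empty conjunction is $\true$ and an empty disjunction is $\neg\true$. Then $A_j\subseteq\sem{\chi_j}{e}$ and $F\cap\sem{\chi_j}{e+\eps}\subseteq R(A_j)$.

The first inclusion gives $T_0\subseteq\sem{\psi}{e}$. By the second inclusion and~\eqref{eq:finite}, every trace in $\sem{\psi}{e+\eps}$ whose first $h+1$ states lie in $F$ belongs to $R(T)$. Hence
\[
\PP_p(\sem{\psi}{e})\ge\PP_p(T_0),
\qquad
\PP_q(\sem{\psi}{e+\eps})<\PP_q(R(T))+\gamma=\PP_p(T_0)-\eps .
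\]
So $\Prb{\ge\pi}{\psi}$, with $\pi=\PP_p(T_0)+e$, $e$-separates $p$ from $q$. Finally, $\pi\in[0,1]$ because $\PP_p(T_0)>\eps$ and $-\eps\le e\le0$. \qed

\subsection*{Proof of Theorem~\ref{th:sound}}
Fix $H\in\N$ and put $\eps=1-(1-\delta)^H$. We show by induction on $\phi$ that, if $\hz(\phi)\le H$, $\dep(\phi)<N$ and $p\sim^N_\delta q$, then $p,q$ $\eps$-agree on $\phi$. Since $N\ge1$, the labels of $p$ and $q$ coincide. So by Lemma~\ref{lem:bool} it suffices to treat $\phi=\Prb{\rhd\pi}{\psi}$.

Let $h=\spn(\psi)\le H$ and $R={\sim^{N-h}_\delta}$. The leaves of $\psi$ have depth less than $N-h$ and horizon at most $H$. By the induction hypothesis, related states $\eps$-agree on them. By Lemma~\ref{lem:traces}, $p$ and $q$ match on all $h$-events up to $R,\eps$. Lemma~\ref{lem:transfer} completes the induction.

Conversely, a formula of $\PML$ has horizon at most $1$, and its depth equals its rank. So the stated agreement implies $\delta$-agreement on all $\PML$ formulae of rank at most $N-1$. By Theorem~\ref{th:exact} and~\eqref{eq:pml}, $p\sim^N_\delta q$. \qed

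\subsection*{Proof of Theorem~\ref{th:dist}}
We use induction on $k$. By Lemma~\ref{lem:bool} it suffices to treat $\phi=\Prb{\rhd\pi}{\psi}$, so that $k\ge1$. Put $N'=N-\spn(\psi)$ if $N$ is finite, and $N'=\infty$ otherwise. Let
\[
R=\{(s,u)\mid\ell(s)=\ell(u),\ d_{N'}(s,u)\le\eps^{k-1}\}.
\]
The leaves of $\psi$ have rank at most $k-1$, and their depth is less than $N'$ when $N'$ is finite. By the induction hypothesis, related states $\eps$-agree on them. For every finite $h\le\spn(\psi)$ we have $d_{N'+h}(p,q)\le d_N(p,q)\le\eps^{k-1}\cdot\eps$. By Lemma~\ref{lem:dist}, $p$ and $q$ match on all $h$-events up to $R,\eps$. Lemma~\ref{lem:transfer} completes the proof. \qed

\subsection*{Proof of Proposition~\ref{prop:opt}}
We use the states of Examples~\ref{ex:padlock} and~\ref{ex:sim}.

(1) There is nothing to prove if $h=0$. Otherwise let $\psi=\true\U{n}\err$ if $nk_U\ge1$, and $\psi=\X\,\err$ if not. This formula has probability $1-(1-\delta)^h$ from $r_\delta$ and probability $0$ from $\qok$. Let $\pi=\delta'+1-(1-\delta)^h$. Then $r_\delta\in\sem{\Prb{\ge\pi}{\psi}}{\delta'}$, while $\qok\in\sem{\Prb{\ge\pi}{\psi}}{e}$ only if $e\ge\pi$. Moreover, $r_\delta\sim^N_\delta\qok$ for all $N$. To obtain the prescribed nestings, add a conjunct $\Prb{\ge0}{\psi'}$ with a suitable $\psi'$. Such a conjunct holds in every state for all $e\ge0$.

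(2) Let $j=\bar n-1=nk_U+k_X$. Obtain $\phi$ from $\err$ by applying $\Prb{\ge1}{\X\,\cdot\,}$ $k_X$ times, and then $\Prb{\ge1}{\true\U{n}\cdot\,}$ $k_U$ times. The state $c_{1,j}$ reaches $\qerr$ deterministically in $j$ steps, so $c_{1,j}\in\sem{\phi}{0}$. By induction on the construction of $\phi$, we have $\qok\notin\sem{\phi}{e}$ for all $e<1$. Yet $c_{1,j}\sim^j_0\qok$.

(3) The states $c_{\eps,k}$ and $\qok$ have the same labels and are at distance $d_\infty=\eps^k$. By~\eqref{eq:digits}, they do not $\eps'$-agree on the rank-$k$ formula $\phi_{\eps,k}$ for any $\eps'<\eps$. \qed

\end{document}
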